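# Parisi Phases of a Neuron at Finite Load and Any Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern storage by a neuron with the error counting potential is considered at a finite load α. We prove that for large α, at every temperature, the optimal order parameter is supported on one point and one interval, apart from a window of width $O(\alpha^{-2})$ at overlap one. Above a fixed temperature the description is complete for all α. The four phases that Györgyi and Reimann found at infinite temperature and load thus exist at finite values of both, two of them with continuous replica symmetry breaking. For margins beyond an algebraic number $\kappa_1\simeq2.04$, the point stays separated from the interval down to zero temperature. The ground state is then not the classic Parisi phase that had been expected.

---

The single neuron is the simplest system in which statistical mechanics describes the storage of random patterns [1]. When the patterns are too many and the energy counts the errors, it is believed to behave as a mean field spin glass. Györgyi and Reimann [2] wrote its free energy as a variational problem of Parisi's type, and solved that problem in the limit of infinite temperature and load. The variational formula has now been proved [3], but the formula does not by itself reveal the phase. Here we determine the shape of its optimizer at finite load, uniformly in the temperature. This confirms one expectation of [2], that the high temperature phases survive at finite temperature. It refutes another, that the ground state beyond capacity is always a classic Parisi phase.

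The couplings $\mathbf J$ lie on the sphere $|\mathbf J|=\sqrt N$, with uniform probability measure $d\mathbf J$. The $\lfloor\alpha N\rfloor$ patterns $\mathbf S^k$ are independent standard Gaussian vectors, into which the desired outputs are absorbed. With the margin κ, the potential $V(y)=\mathbf 1\{y<\kappa\}$ and $\beta=1/T$, the partition function is
$$Z=\int d\mathbf J\,\exp\Big(-\beta\sum_k V(\mathbf J\cdot\mathbf S^k/\sqrt N)\Big).\tag1$$
An order parameter $x(q)$ is the distribution function of a probability measure on $[0,1]$. Put $D(q)=\int_q^1x$ and $\mu=\beta x$. For a Brownian motion $B$ and adapted controls $v$, let
$$\varphi(q,y)=\sup_v\,\mathbb E\Big[(1-V)\Big(y+B_1-B_q+\int_q^1\mu v\,dr\Big)-\tfrac12\int_q^1\mu v^2dr\Big].\tag2$$
This solves Parisi's equation $\dot\varphi+\frac12\varphi_{yy}+\frac12\mu\varphi_y^2=0$ with $\varphi(1,\cdot)=1-V$. Dots denote derivatives in $q$. The main theorem of [3] states that for bounded continuous $V$ and all $\alpha,\beta>0$,
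$$\lim_{N\to\infty}\frac{\langle\ln Z\rangle}N=\inf_x\mathcal P[x],\qquad \mathcal P[x]=\alpha\beta\,[\varphi(0,0)-1]+\frac12\int_0^1\Big(\frac1{D(q)}-\frac1{1-q}\Big)dq .\tag3$$
We check below that (3) extends to the step potential and that the infimum is attained.

Replica calculations showed that beyond capacity the replica symmetric (RS) ground state is unstable, as is every finite step of replica symmetry breaking (RSB) [4]. Continuous solutions were later computed numerically [5], and the related jamming problem was analyzed by replicas in [6]. Rigorous work has treated the RS regime [7] and the jamming point of a quadratic penalty at $\kappa=-1$ [8]. The structure of Parisi measures is understood for spherical spin glasses, through a rule of signs [9], and recently for the Sherrington–Kirkpatrick model [10]. We know of no earlier proof that the optimizer for the error counting neuron has a continuous part.

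In [2] the limit $\alpha,T\to\infty$ is taken at fixed $\gamma=\alpha\beta^2$. It gives a spherical spin glass [11] whose covariance $W(q)$ is the mean of $V(y_1)V(y_2)$ for standard Gaussians of correlation $q$. Thus
$$\dot W(q)=\frac{e^{-\kappa^2/(1+q)}}{2\pi\sqrt{1-q^2}},\qquad g(q):=\ddot W(q)^{-1/2}.\tag4$$
(The sign of the exponent is misprinted in [2].) Maximizing numerically, the authors found supports of the form $\{a\}\cup[b,c]$. The four phases are RS ($a=b=c$), 1-RSB ($a<b=c$), the classic Parisi phase SG-I ($a=b<c$), and SG-IV ($a<b<c$).

To state our results, let $q_1\simeq0.379$ be the root in $(0,1)$ of the decreasing polynomial $p$ below, and define
$$p(q)=1-2q^2-12q^3-7q^4+12q^5-4q^6,\qquad \kappa_1^2=\frac{(1-2q_1^2)(1+q_1)}{q_1(1-q_1)} .\tag5$$
Fix any real κ. All constants depend on κ only, and the statements concern every minimizer of (3). We write $a$ and $c$ for the smallest and largest points of its support. A *gap* is an open interval between two neighboring points of the support.

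**(A)** *There are constants $\alpha_0,K,T_0$ with the following properties. For $\alpha\ge\alpha_0$ and every $T>0$, the support coincides on $[0,1-K\alpha^{-2}]$ with a set $\{a\}\cup[b,c]$, where $a\le b\le c$. In that range $x$ is $C^\infty$ on $(b,c)$, with $\dot x>0$. If $0<|\kappa|<\kappa_1$, then $a=b$. For $T\ge T_0$ all this holds on the whole of $[0,1]$ and for every $\alpha>0$.*

**(B)** *There are numbers $a_\kappa\le b_\kappa<1$, equal if and only if $|\kappa|\le\kappa_1$, with the following properties. Put $\gamma_\kappa=g(b_\kappa)^2/(1-b_\kappa)^2$, and let $\alpha\to\infty$ with $\gamma\to\gamma_*\in(0,\infty]$.*

- *If $\gamma_*>\gamma_\kappa$, then $(a,b,c)\to(a_\kappa,b_\kappa,c_*)$, and $\sqrt\gamma\,\dot x\to-\ddot g$ locally uniformly on $(b_\kappa,c_*)$. Here $c_*>b_\kappa$ solves $g(c_*)=\sqrt{\gamma_*}(1-c_*)$, and $c_*=1$ if $\gamma_*=\infty$.*
- *If $\gamma_*<\gamma_\kappa$, then eventually $b=c$. For $|\kappa|\le\kappa_1$ the phase is RS. For $|\kappa|>\kappa_1$ it is RS when $\gamma_*$ is small and 1-RSB when $\gamma_*$ is close to $\gamma_\kappa$.*

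**(C)** *Let $|\kappa|>\kappa_1$ and let α be large and fixed. Every limit of $\beta x$ as $T\to0$ jumps from zero to a positive plateau near $a_\kappa$. It stays constant until near $b_\kappa$, and then increases strictly up to $1-K\alpha^{-2}$.*

The difficulty is that β is not small and the potential is discontinuous, so the expansion of [2] is unavailable. We shall find a small parameter that depends on the overlap, and then derive an exact rule of signs for the neuron.

We begin with the variational conditions. Write $t=1-q$, $u=\varphi_y$ and $u_j=\partial_y^ju$. Let $dY=\mu u\,dq+dB$ with $Y_0=0$, and put $A_j(q)=\mathbb E\,u_j(q,Y_q)^2$. For smooth increasing terminal data with values in $[0,1]$, the following facts are standard [12]:

- the optimal control in (2) is $u(q,Y_q)$, and it is a martingale;
- $d\varphi=\frac12\mu u^2dq+u\,dB$ along $Y$;
- $\delta\varphi(0,0)=\frac\beta2\int A_0\,\delta x\,dq$.

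The drift of $\varphi^2$ is therefore at least $u^2$. Starting the process at $(0,0)$ and at $(q,y)$, respectively, we get
$$\int_0^1A_0\,dq\le1,\qquad 0\le u\le t^{-1/2}.\tag6$$
By Girsanov's formula, the law of $Y$ up to time $q$ has density $\exp\int_0^q\mu\,d\varphi(r,B_r)$ relative to that of $B$. Integrating the exponent by parts and using $0\le\varphi\le1$ gives
$$e^{-\mu(q)}\le\frac{\text{density of }Y_q}{\text{density of }B_q}\le e^{\mu(q)} .\tag7$$

By (2) and (7), a change in the terminal data alters φ by at most $e^\beta$ times the Gaussian mean of the absolute change, uniformly in $x$. Enclosing the step between smooth functions thus extends (3) to it. For $q<1$, $u$ is a locally bounded solution of the Burgers equation $\dot u+\frac12u_2+\mu uu_1=0$. Interior parabolic estimates then bound all its $y$-derivatives, so the facts above persist for the step.

Since $\int u\,dy=1$, (6) and (7) give $0<A_0\le2e^\beta t^{-1/2}$. Hence $\mathcal P$ is lower semicontinuous on the compact set of order parameters, and minimizers exist.

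Now put $\epsilon=\alpha^{-1/2}$, $\nu=\sqrt\gamma\,x=\mu/\epsilon$ and $\Lambda=\sqrt\gamma D$. The function Λ is concave and nonincreasing, with $\Lambda(1)=0$. Define $G$ by $G(0)=0$ and
$$\dot G(q)=\int_0^q\Lambda^{-2}dr-A_0(q),\qquad\text{so that}\qquad\ddot G=\Lambda^{-2}-A_1 .\tag8$$
Then $\gamma\dot G$ is the function $F$ of [2], and $\delta\mathcal P=-\frac\gamma2\int\dot G\,\delta x\,dq$. Because $D\le t$, every $x$ satisfies
$$\dot G\ge q/(\gamma t)-2e^\beta t^{-1/2}.\tag9$$
This is positive near $q=1$, so a minimizer equals one there. Varying towards a point mass shows that $G$ attains its minimum over $[0,1)$ at each point of the support. As $\dot G(0)<0$, we have $a>0$ and
$$G=\min G,\qquad\dot G=0,\qquad\ddot G\ge0\qquad\text{on the support.}\tag{10}$$

Our small parameter is $\eta(q)=\epsilon\Lambda(q)/t$, the mean of μ over $[q,1]$. It is continuous and nondecreasing, and $\mu\le\eta\le\beta$. We claim that wherever $\eta\le1$, for $j\le4$ and any fixed product of $n\ge2$ factors,
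$$A_j=W^{(j+1)}+O(\eta^{1/4}t^{-j-1/2}),\qquad \mathbb E|u_{j_1}\cdots u_{j_n}|\le C\,t^{1/2-\sum_i(j_i+1)/2}.\tag{11}$$
Here and below $C$ is a constant that may change from line to line.

To prove this, let $\zeta=(y-\kappa)/\sqrt t$ and let Φ be the normal distribution function. In (2), a displacement $X=\int\mu v$ costs at least $X^2/(2\eta t)$, and it gains at most one. Comparing also with $v=0$,
$$\Phi(\zeta)\le\varphi(q,y)\le\Phi(\zeta+\sqrt{2\eta}).\tag{12}$$
So $\chi=\varphi-\Phi$, as a function of ζ, has $\|\chi\|_1\le\sqrt{2\eta}$.

On $[q,q+t/2]$ we have $\mu\le2$ and $u\le(2/t)^{1/2}$. After parabolic rescaling, the interior estimates bound each ζ-derivative of φ by an absolute constant. Then
$$\|\chi^{(j)}\|_2^2\le\|\chi\|_1\|\chi^{(2j)}\|_\infty\le C\sqrt\eta,$$
and hence also $\|\chi^{(j)}\|_\infty\le C\eta^{1/4}$. By (7), $\mathbb E|k(\zeta)|\le C\sqrt t\,(\|k\|_1+\|k\|_\infty)$ for any function $k$, and the law of $Y_q$ is Gaussian up to a factor $1+O(\eta)$. Finally, $W^{(j+1)}(q)$ is the mean of $[\partial_y^{j+1}\Phi(\zeta)]^2$ at $y=B_q$. These facts give (11).

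Next we show that η is small for a minimizer at large α, whatever the temperature. First,
$$\eta(0)\le C\sqrt\epsilon .$$
This is trivial if $\beta\le\epsilon$. Otherwise take as a trial the point mass at $1-\epsilon/\beta$. By (12) it gives $\mathcal P/(\alpha\beta)+1\le\Phi(-\kappa)+\sqrt\epsilon+\epsilon/2$. Conversely, a constant control gives $\varphi(0,0)\ge\Phi(X-\kappa)-X^2/(2\eta(0))$ for every $X\ge0$. Choosing $X$ to be a small multiple of $\min(\eta(0),1)$ yields $\varphi(0,0)\ge\Phi(-\kappa)+C^{-1}\min(\eta(0),1)$. The integral in (3) is nonnegative, so the bound follows.

Small γ is easily disposed of. Suppose that $\eta(0)\le\frac12$ and $\Lambda(0)\le\lambda$, where λ is a sufficiently small constant. By (6), $G(q)\ge q^2/(2\lambda^2)-1$, so the support lies in $[0,\frac12]$. There $\ddot G\ge\lambda^{-2}-C>0$ by (11). The minimizer is thus RS, with $\Lambda(0)=\sqrt\gamma(1-a)\ge\sqrt\gamma/2$.

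In particular $\gamma\le\lambda^2$ implies RS. From now on we take α large and $\gamma\ge\lambda^2$, so that $\Lambda(0)\ge\lambda/2$. The relation $a=\Lambda(0)^2A_0(a)$ and (11) then give $a\ge q_-$, for a constant $q_-\in(0,\frac12]$.

By (4) and (11) we can fix $\eta_0\le1$ such that $A_1\asymp t^{-3/2}$ whenever $q\ge q_-$ and $\eta(q)\le\eta_0$. Let $\bar q=\sup\{q<1:\eta(q)\le\eta_0\}$. It exceeds $\frac34$, because $\eta(q)\le\eta(0)/t$. Take $q\in[\frac34,\bar q]$ with $q<1$.

If $s\ge q$ is the first point of the support from $q$ on, then (10) gives
$$0\le G(q-t)-G(s)=\int_{q-t}^s(r-q+t)(\Lambda^{-2}-A_1)\,dr\le\frac{2t^2}{\Lambda(s)^2}-\frac{t^{1/2}}C .$$
Thus $\Lambda(s)\le Ct^{3/4}$. If there is no such point, put $s=1$.

If $s'\le q$ is the last point of the support up to $q$, then $\ddot G(s')\ge0$ gives $\Lambda(s')\le C(1-s')^{3/4}$. Hence $\nu(q)=\nu(s')\le\Lambda(s')/(1-s')\le Ct^{-1/4}$. If there is no such point, $\nu(q)=0$.

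Together these give $\Lambda(q)\le\Lambda(s)+t\nu(q)\le Ct^{3/4}$. The bound extends to $q<\frac34$, since $\Lambda(0)\le4\Lambda(\frac34)$ by concavity. If $\bar q<1$, it also gives $\eta_0\le C\epsilon(1-\bar q)^{-1/4}$, that is, $1-\bar q\le C\epsilon^4$. So for $K$ large,
$$\Lambda\le Ct^{3/4},\qquad\nu\le Ct^{-1/4},\qquad\eta\le C\delta,\qquad\delta:=\epsilon t^{-1/4},\qquad\text{when }t\ge K\epsilon^4 .\tag{13}$$
The expansion parameter is therefore $\delta=[\alpha^2(1-q)]^{-1/4}$, in which the temperature does not appear. Since $\Lambda(a)=\Lambda(0)\ge\lambda/2$, (13) also keeps $a$ away from one. We write $I=[q_-,1-K\epsilon^4]$.

A gap might still begin in $I$ and end where (11) is not available. This is controlled by the following bound, valid for every gap $(s_1,s_2)$ with a constant $L\ge1$:
$$1-s_1\le L\,\tau,\qquad\tau:=\max(1-s_2,K\epsilon^4).\tag{14}$$
For the proof we may assume $t_1:=1-s_1>\tau$. By (8) and (10),
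$$\int_{s_1}^{s_2}(s_2-r)\Lambda^{-2}dr=\int_{s_1}^{s_2}[A_0(r)-A_0(s_1)]\,dr .$$
On the gap $\mu=\mu(s_1)\le1$, so the drift of $\varphi(1-\varphi)$ along $Y$ is at most $-u^2/2$. The right side is therefore at most $2\mathbb E[\varphi(1-\varphi)](s_1,Y_{s_1})$. By (7) and (12), this is at most $Ct_1^{1/2}$.

Since Λ is affine on the gap, (13) gives $\Lambda\le C(\tau^{3/4}+t\,t_1^{-1/4})$ for $\tau\le t\le t_1$. In the range $2\tau^{3/4}t_1^{1/4}\le t\le t_1$, the integrand on the left is then at least $C^{-1}t_1^{1/2}/t$. Hence $\ln(t_1/\tau)\le C$, which is (14).

We now derive the rule of signs. Put $M_1=\mathbb Eu_1^3$, $M_2=\mathbb Eu_1u_2^2$ and $M_3=\mathbb Eu_1^4$. Along $Y$, the drifts of $u_1$ and $u_2$ are $-\mu u_1^2$ and $-3\mu u_1u_2$. Itô's formula gives, almost everywhere,
$$\dot A_1=A_2-2\epsilon\nu M_1,\qquad\dot A_2=A_3-6\epsilon\nu M_2,\qquad\dot M_1=3M_2-3\epsilon\nu M_3 .\tag{15}$$
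On $I$ define $Q=2A_1^{3/2}+2\epsilon M_1$, which is positive by (11), and
$$\hat\nu=\frac{A_2}Q,\qquad\omega=\frac{A_3-6\hat\nu^2A_1^2-12\epsilon\hat\nu M_2+6\epsilon^2\hat\nu^2M_3}Q .\tag{16}$$
These are the combinations that give the breaking point and the slope of a continuous solution in replica theory [6]. We use them off the support as well.

The function $h=A_1^{-1/2}-\Lambda$ has the sign of $\ddot G$, and (15) gives $\dot h=Q(\nu-\hat\nu)/(2A_1^{3/2})$. Also by (15), $d\hat\nu/dq$ is affine in ν and equals ω when $\nu=\hat\nu$. So $d\hat\nu/dq=\omega+\sigma(\nu-\hat\nu)$, with σ bounded on $I$. The function $\psi=e^{\int\sigma}(\nu-\hat\nu)$ therefore has the sign of $\dot h$, and it obeys the exact equation
$$d\psi=e^{\int\sigma}\,(d\nu-\omega\,dq).\tag{17}$$

The point of this form is that ω is Lipschitz even where $x$ jumps, and is close to an explicit function. Indeed, (11) and (13) give on $I$
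$$\hat\nu=-\dot g+O(\delta^{1/4}t^{-1/4}),\qquad\omega=-\ddot g+O(\delta^{1/4}t^{-5/4}).\tag{18}$$
On compact subsets of $[q_-,1)$ we also have $\dot A_j=A_{j+1}+O(\epsilon)$ and $\dot M_i=O(1)$. Thus $\dot\omega\to-g^{(3)}$ there, uniformly almost everywhere, as $\alpha\to\infty$.

Three consequences follow. Each uses that, by (10), $h\ge0$ on the support and $\int\ddot G=0$ between any two of its points.

(i) *There is no gap in $I$ on which $\omega>0$.* On a gap, either $h\equiv0$, and then $\omega\equiv0$, or $h$ takes negative values. In the latter case the gap contains points $r_1<r_2$ with $\psi(r_1)<0<\psi(r_2)$. By (17), $\omega<0$ somewhere between them.

(ii) *If ω is negative to the left of some point and positive to its right, then any gap in $I$ begins at $a$.* By the proof of (i), $\omega<0$ on $[q_-,r_1]$. By (17), ψ increases there, so it is negative there, and $h$ is strictly decreasing. Since $h(s_1)\ge0$ at the left end $s_1$ of the gap, $h>0$ on $[q_-,s_1)$. No point of the support can then precede $s_1$.

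(iii) *Inside an interval of the support contained in $I$, ν is smooth and $\dot\nu=\omega$.* There $h\equiv0$, so $\nu=\hat\nu$, and (17) gives $\dot\nu=\omega$. The derivative of each moment of the $u_j$ is a combination of such moments with coefficients affine in ν. Smoothness follows by induction.

It remains to find the sign of $\ddot g$. Put $w=1-q^2$ and $z=\kappa^2(1-q)/(1+q)$. Then $\ddot W/\dot W=(q+z)/w$ and $\dot z=-2z/w$. Two more differentiations give
$$\frac{\ddot g}g=\frac R{4w^2(q+z)^2},\qquad R=z^4+4qz^3+6q^2z^2-12(1+q-q^2)z+3(1-2q^2).\tag{19}$$
As $q\to1$ we have $R\to-3$, so $-\ddot g\asymp t^{-5/4}$.

The ratio $q\ddot W/\dot W=q^2/w+\kappa^2q/(1+q)^2$ is increasing. It equals one at a single point $q_0$, which decreases from $1/\sqrt2$ as $|\kappa|$ grows. The inequality $q\ge q_0$ is equivalent to $qz\ge1-2q^2$. At $q_0$, substitution gives $R=z\,p(q_0)/q_0^3$. So $R(q_0)$ is negative for $0<|\kappa|<\kappa_1$ and positive for $|\kappa|>\kappa_1$.

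At any zero of $R$ in $(0,1)$, the total derivative satisfies
$$-w\dot R=[6z^4-6-w(4z^3-12z)]+q\,[16z^3-12w(z^2+2z-1)]+12q^2(z^2+1).$$
If $z\ge1$, the first bracket is at least $8w$. The second is at least $w(16z^3-24z^2)\ge-8w$. Hence $\dot R<0$ at such a zero.

If $0<z\le1$, we use that $R$ is convex in $z$ and equals $12q^2-8q-8\le-4$ at $z=1$. This gives $R\le3(1-z)(1-2q^2)-4z$, which is negative for $q\ge q_0$.

Since $p(0.38)<0$, we have $q_1<0.38$ and $\kappa_1^2>4$. For $|\kappa|\ge\kappa_1$, the condition $z\le1$ thus forces $q\ge\frac35>q_0$. For $\kappa=0$, simply $R=3(1-2q^2)$. We conclude:

- For $0<|\kappa|<\kappa_1$, $\ddot g<0$ on $[q_0,1)$.
- Otherwise $\ddot g$ has exactly one zero $q_*$ in $(0,1)$. It is simple, $\ddot g$ passes there from positive to negative, and $q_*\ge q_0$. The last inequality is strict exactly when $|\kappa|>\kappa_1$.

In either case, fix $q'$ with $\ddot g<0$ on $[q',1)$, choosing $q'<q_0$ in the first case. For $K$ and then α large, (18) gives $\omega>0$ on $I\cap[q',1)$.

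In the second case, the convergence of ω and $\dot\omega$ shows that ω changes sign just once on $I$, as (ii) requires. By (14), every gap not contained in $I$ lies in $[1-LK\epsilon^4,1]$. With (iii), this proves the first part of (A) for $\kappa=0$ and for $|\kappa|\ge\kappa_1$, with $LK$ as its constant.

To finish we identify the limit as $\alpha\to\infty$ and $\gamma\to\gamma_*$. Call a nondecreasing $\nu\ge0$ on $[0,1)$ a *solution at level* $\gamma_*$ if two conditions hold:

- Let $G$ be defined by (8) with $\Lambda=\int_q^1\nu$ and with $\dot W$ in place of $A_0$. Then $G$ attains its minimum at every point of the support of $d\nu$.
- Near $q=1$, $\nu=\sqrt{\gamma_*}$ if $\gamma_*<\infty$, and $\nu=-\dot g$ if $\gamma_*=\infty$.

Each level has at most one solution. Two solutions agree near one, so $d(\nu_1-\nu_2)$ is a compactly supported measure of total mass zero. The first condition and two integrations by parts give
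$$0\ge\int(G_1-G_2)\,d(\nu_1-\nu_2)=-\int(\Lambda_1^{-2}-\Lambda_2^{-2})(\Lambda_1-\Lambda_2)\,dq,$$
which forces $\Lambda_1=\Lambda_2$.

The minimizers converge to this solution. By (11), (13) and $\Lambda\ge t\Lambda(0)$, along a subsequence Λ converges locally uniformly and $G$ converges in $C^2_{\rm loc}[0,1)$. The first condition passes to the limit.

For the second condition, suppose first that $\gamma_*<\infty$. Then $\beta\to0$, and (9) with $\dot G(c)=0$ keeps $c$ away from one. If $\gamma_*=\infty$, then $c\to1$, because $\sqrt\gamma(1-c)\le\Lambda(0)\le C$. By (i) and (14), the support then covers $[q'',\min(c,1-LK\epsilon^4)]$ for a fixed $q''<1$. On that interval $\Lambda=A_1^{-1/2}\to g$. This verifies the second condition, and uniqueness gives convergence of the whole sequence.

Let $a_*$ be the first point of the limiting support. Since $W$ is a power series with nonnegative coefficients, $\ddot W$ is increasing and $g$ is decreasing. Thus $\ddot G=\Lambda(0)^{-2}-\ddot W>0$ on $[0,a_*)$, and it follows that $a\to a_*$. Moreover, $\dot G(a_*)=0$ and $\ddot G(a_*)\ge0$ give $a_*\ddot W(a_*)\le\dot W(a_*)$, that is, $a_*\le q_0$.

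Denote the solution at level ∞ by $\nu_\kappa$. For $|\kappa|\le\kappa_1$ it is $-\dot g\,\mathbf 1_{[q_0,1)}$. Indeed, this function is nondecreasing, it gives $\dot G(q_0)=0$, and it makes $G$ convex before $q_0$ and constant afterwards. We set $a_\kappa=b_\kappa=q_0$.

For $|\kappa|>\kappa_1$, the part of (A) already proved shows that the support of $\nu_\kappa$ is $\{a_\kappa\}\cup[b_\kappa,1)$, with $\Lambda=g$ on the interval. Concavity of Λ forces
$$b_\kappa\ge q_*>q_0\ge a_\kappa ,\tag{20}$$
so the gap does not close. In both cases $g/(1-q)$ increases strictly to infinity on $[b_\kappa,1)$.

For $\gamma_\kappa\le\gamma_*<\infty$, let $c_*\ge b_\kappa$ solve $g(c_*)=\sqrt{\gamma_*}(1-c_*)$. Keep $\nu_\kappa$ on $[0,c_*)$ and replace it by $\sqrt{\gamma_*}$ on $[c_*,1)$. By concavity of $g$, the result is nondecreasing. It leaves $G$ unchanged up to $c_*$ and makes it strictly convex afterwards. It is therefore the solution at level $\gamma_*$, and $a\to a_\kappa$, $c\to c_*$.

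For $\gamma_*<\gamma_\kappa$ and $|\kappa|\le\kappa_1$, use the function $\ell=(q/\dot W)^{1/2}$. It increases on $[0,q_0]$ from zero to $g(q_0)=\sqrt{\gamma_\kappa}(1-q_0)$. So $\ell(a_*)=\sqrt{\gamma_*}(1-a_*)$ for some $a_*<q_0$. The choice $\nu=\sqrt{\gamma_*}\,\mathbf 1_{[a_*,1)}$ gives $\dot G(a_*)=0$. It also gives $\Lambda<g(q_0)\le g$ on $[0,q_0]$, and $\Lambda\le\sqrt{\gamma_*}\,t<g$ on $[q_0,1)$. Thus $\ddot G>0$ everywhere and this is the solution. By the $C^2$ convergence, the minimizers are eventually RS.

For $\gamma_*<\gamma_\kappa$ and $|\kappa|>\kappa_1$, suppose that $b<c$ along a subsequence with $c\to c_*$. By (iii) and (18), the limit has
$$c_*\ge q_*,\qquad\nu(c_*-)\le-\dot g(c_*),\qquad\Lambda(c_*)=g(c_*)=\sqrt{\gamma_*}(1-c_*),$$
and $c_*$ minimizes $G$. Replacing ν by $-\dot g$ on $[c_*,1)$ then yields a solution at level ∞, which must be $\nu_\kappa$. Hence $c_*\ge b_\kappa$ and $\gamma_*\ge\gamma_\kappa$, a contradiction. So eventually $b=c$.

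Still for $|\kappa|>\kappa_1$, the solution at level $\gamma_\kappa$ has two atoms, at $a_\kappa$ and $b_\kappa$. No sequence of RS minimizers can therefore have $\alpha\to\infty$ and $\gamma\to\gamma_\kappa$. This gives the 1-RSB range in (B).

We can now complete (A). Let $0<|\kappa|<\kappa_1$. Every sequence with $\alpha\to\infty$ has a subsequence along which either the minimizers are RS or $a\to q_0>q'$. In the latter case (i) excludes all gaps in $I$. With (iii) and (14), this proves the first part of (A), with $a=b$.

For the last part of (A), let $\beta\le\frac12$. If $c\ge\frac12$, then (9) gives $1-c\ge C^{-1}\gamma^{-2}=C^{-1}T^4\alpha^{-2}$. For $T\ge T_0$ and $\alpha\ge\alpha_0$, the support thus avoids the window at $q=1$. For $\alpha<\alpha_0$ we have $\gamma\le\alpha_0/T_0^2\le\lambda^2$, and the minimizer is RS.

In (B), it remains to locate $b$ when $\gamma_*>\gamma_\kappa$. Any limit point $b_*$ of $b$ is at most $b_\kappa$, and the limiting Λ equals $g$ on $[b_*,c_*]$. Since $g$ is affine on no interval, $b_*=b_\kappa$. The convergence of the density follows from (iii) and (18).

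For (C), note that $\gamma\ge\alpha$ when $T\le1$. So (B) with $\gamma_*=\infty$ holds uniformly in $T\le1$ as $\alpha\to\infty$. At a fixed large α, the ends of the gap stay close to $a_\kappa$ and $b_\kappa$. The plateau of $\beta x/\epsilon$ stays close to $\nu_\kappa(a_\kappa)>0$. From any fixed distance above $b_\kappa$, the density $\omega$ is bounded below, by (18). Finally, $1-c\le C/\sqrt\gamma\to0$ as $T\to0$. These bounds pass to every limit of $\beta x$, which proves (C).

In conclusion, all four phases of [2] occur in the exact variational formula for the neuron at finite temperature and load. When $\gamma_*>\gamma_\kappa$, including the classical margin $\kappa=0$, replica symmetry breaking is continuous. Since the measures with a bounded number of atoms form a compact set, no finite-step ansatz then gives the exact free energy. For $|\kappa|>\kappa_1$ and large load, the ground state has an isolated atom and is not of type SG-I.

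Several questions remain open. At low temperature we have not treated moderate loads, nor the window $1-q\lesssim\alpha^{-2}$, where δ is no longer small. At $\kappa=0$ and $|\kappa|=\kappa_1$ the limiting density $-\ddot g$ vanishes at $q_0$, and we have not decided whether a gap of vanishing width opens there. Our statements concern the optimizer of the free energy, and we have not studied the convergence of the overlap distribution at finite $N$.

---

[1] E. Gardner, J. Phys. A **21**, 257 (1988); E. Gardner and B. Derrida, J. Phys. A **21**, 271 (1988).

[2] G. Györgyi and P. Reimann, *Parisi phase in a neuron*, Phys. Rev. Lett. **79**, 2746 (1997), cond-mat/9708188.

[3] OpenAI, *The free energy of the spherical random perceptron*, preprint, github.com/openai/math (24 September 2026).

[4] M. Bouten, J. Phys. A **27**, 6021 (1994); W. Whyte and D. Sherrington, J. Phys. A **29**, 3063 (1996).

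[5] G. Györgyi and P. Reimann, J. Stat. Phys. **101**, 679 (2000), cond-mat/0003360; G. Györgyi, Phys. Rep. **342**, 263 (2001), cond-mat/0010025.

[6] S. Franz, G. Parisi, M. Sevelev, P. Urbani, and F. Zamponi, SciPost Phys. **2**, 019 (2017).

[7] M. Shcherbina and B. Tirozzi, Commun. Math. Phys. **234**, 383 (2003).

[8] OpenAI, *Microscopic jamming in the negative spherical perceptron*, preprint, github.com/openai/math (24 September 2026).

[9] M. Talagrand, Probab. Theory Relat. Fields **134**, 339 (2006); A. Jagannath and I. Tobasco, *Bounding the complexity of replica symmetry breaking for spherical spin glasses*, arXiv:1607.02134.

[10] P. Lopatto, arXiv:2607.11756 and arXiv:2610.00127; H.-B. Chen, arXiv:2607.18032.

[11] Th. M. Nieuwenhuizen, Phys. Rev. Lett. **74**, 4289 (1995).

[12] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015); A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. **144**, 3135 (2016). For the control representation with nonconvex terminal data, see also [3].
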